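\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Laug}{L_{\A,\mathrm{aug}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title[Mixing times for arrangements, libraries and greedoids]{Mixing times of random walks on arrangements, libraries, and greedoids}
\author{Claude}
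\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner determined the eigenvalues of the random walks attached to complex hyperplane arrangements, among them the libraries with several shelves. We show that these eigenvalues also give the mixing time, up to universal constants.

For every real or complex arrangement and every choice of weights, the total variation distance to stationarity satisfies $\frac14\Delta(2t)\le d(t)\le\Delta(t)$, where $\Delta(t)$ is an alternating sum of $t$th powers of the eigenvalues. The upper bound is classical. The lower bound is new, and its factor $2$ is best possible. The proof uses only idempotence, so it also gives a two-sided bound for the walks on interval greedoids and on all other left-regular bands.
\end{abstract}

\maketitle

{\bf Contents}
\begin{enumerate}
\item[1.] Introduction
\item[2.] Hyperplane arrangements
\begin{itemize}
\item[2.1] Real arrangements
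\item[2.2] Complex arrangements
\item[2.3] Fibers
\end{itemize}
\item[3.] Random walks
\begin{itemize}
\item[3.1] Walks on semigroups
\item[3.2] Walks on $\R$-arrangements
\item[3.3] Walks on $\C$-arrangements
\item[3.4] Walks on libraries
\item[3.5] Walks on greedoids
\end{itemize}
\item[4.] Appendix
\begin{itemize}
\item[4.1] Many starting points
\item[4.2] The uniform library
\end{itemize}
\end{enumerate}

\section{Introduction}

A library keeps $n$ books on $k$ shelves, one shelf for each subject. A reader borrows a random set of books. On their return these books go to the front of their shelves and the shelves concerned go to the top, with all other relative positions left alone. After how many readers has the library forgotten its initial state?

With one shelf and one book per reader this is Tsetlin's library. Bidigare, Hanlon and Rockmore \cite{BHR} recognized it as a walk on the regions of a real hyperplane arrangement, and found the eigenvalues of all such walks. Brown and Diaconis \cite{BD} proved diagonalizability, and Brown \cite{Br} carried the theory over to left-regular bands. Bj\"orner \cite{Bj} then constructed walks on complex arrangements, obtained the several-shelf library as an instance, and determined the eigenvalues and their multiplicities. The algebra and enumeration behind his theorem have since been extended much further by Margolis, Saliola and Steinberg \cite{MSS}.

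For the rate of convergence the theory provides a bound in one direction. Let $T$ be the first time at which the moves made so far determine the state, whatever the start, and put $\Delta(t)=\Prob(T>t)$. This number is an explicit alternating sum of $t$th powers of the eigenvalues. The worst-case total variation distance $d(t)$ to stationarity is at most $\Delta(t)$; see \cite{BHR,BD,Br,AD}. The bound can overestimate the mixing time, as it does for the usual walk on the hypercube. So we ask: {\em by how much can the eigenvalue bound be wrong?}

The answer is: by a factor of two in time. We prove that
\begin{equation}\label{main}
\tfrac14\,\Delta(2t)\;\le\; d(t)\;\le\;\Delta(t)\qquad(t\ge0)
\end{equation}
for all real and complex hyperplane walks, with no assumption of symmetry or reversibility. It follows that the mixing time always lies between $\frac18\E T$ and $4\,\E T$. Theorem \ref{complex} is the resulting strengthening of Bj\"orner's theorem. The factor $2$ cannot be lowered, even for libraries: we exhibit libraries for which the ratio of the mixing time to $T$ tends to any prescribed number in $[\frac12,1]$.

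As far as we know, the earlier lower bounds are the following. The second eigenvalue gives $d(t)\ge\Delta(t)/(2h)$ for an arrangement of $h$ hyperplanes, which leaves a factor of order $\log h$ in the mixing time. For Tsetlin's library with weights at most $\frac13$, Jonasson \cite{Jo} determined the mixing time within a factor $25$, using negatively correlated eigenfunctions. The closest general result is due to Nestoridi \cite{Ne}. She showed that the {\em separation} distance $s(t)$ of a real hyperplane walk is at least $\Delta(t)$, with equality under a symmetry assumption. Separation dominates total variation, so this does not by itself bound $d(t)$ from below. For reversible chains one has $s(2t)\le4d(t)$ (see \cite[Chapter 6]{LP}), and \eqref{main} then follows from her result; she treats Glauber dynamics in this way. But even Tsetlin's library with three books is not reversible.

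We take from \cite{Ne} the use of a pair of opposite regions. The new step is Theorem \ref{band}, in which idempotence replaces reversibility. If the product of $2t$ moves sends two states to different places, then it has two fixed points, and we show that a chain which has mixed at time $t$ seldom allows a second fixed point.

Section 2 gives the geometric background, and Section 3 the general inequality and its applications. Two asymptotic arguments are postponed to the Appendix.

\section{Hyperplane arrangements}

The notation is mostly that of \cite{Bj}, where the background is presented in full. For M\"obius functions see \cite{St}. Arrangements need not be essential, and $\dim$ always means real dimension.

\subsection{Real arrangements}

Let $\A$ consist of the kernels $H_1,\dots,H_h$ of nonzero linear forms $g_1,\dots,g_h$ on a finite-dimensional real vector space $V$. The {\em faces} of $\A$ are the sign vectors $(\sgn\, g_p(z))_{p}$ of the points $z\in V$. They form a semigroup $F_\A$, in which $(F\circ G)_p$ is $F_p$ if $F_p\ne0$, and $G_p$ otherwise. The faces with no zero entry are the {\em regions}, and $C_\A$ is the set of these. Listing a hyperplane twice does not change the semigroup.

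The lattice $L_\A$ consists of the intersections of subfamilies of $\A$, ordered by inclusion, with top element $V$. For a face $F$, $\spa(F)$ is the intersection of the $H_p$ with $F_p=0$. Directly from the definition, if $a,b$ are regions then
\begin{equation}\label{sep}
F\circ a=F\circ b\iff F_p\ne0\text{ for every $p$ with }a_p\neq b_p.
\end{equation}

\subsection{Complex arrangements}

Now let $\A$ consist of the kernels $H_p$ of nonzero linear forms $\ell_1,\dots,\ell_h$ on $\C^r$. Following Bj\"orner and Ziegler \cite{BZ}, give a complex number the sign $i$ or $j$ if its imaginary part is positive or negative, respectively, and its ordinary sign $+,-,0$ if it is real. We say that $0$ has {\em level} $0$, that $+,-$ have level $1$, and that $i,j$ have level $2$.

Let $\sigma(z)$ be the vector of signs of the numbers $\ell_p(z)$. The set $F_\A=\sigma(\C^r)$ is a semigroup, in which $(Z\circ W)_p$ is $W_p$ if $W_p$ has higher level than $Z_p$, and $Z_p$ otherwise.

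Put $H_p^\R=\{z:\Im\ell_p(z)=0\}$. The {\em augmented intersection lattice} $\Laug$ consists of all intersections of the subspaces $H_p$ and $H_p^\R$, ordered by inclusion. Its smallest member containing $z$ depends only on $\sigma(z)$, and is denoted by $\spa(\sigma(z))$.

\subsection{Fibers}

For $X\in\Laug$ let
$$\Fib(X)=\{Z:\spa(Z)\subseteq X\}=\sigma(X),\qquad \Omega_X=\{Z:\spa(Z)=X\}.$$
The complex walks come from the action of $\Fib(X)$ on $\Omega_X$. It is convenient to describe this action by a real arrangement $\A_X$ in the space $X$.

If $\Im\ell_p$ does not vanish identically on $X$, say that $p$ has {\em type} $2$ and put $g_p=\Im\ell_p|_X$. If $\Im \ell_p$ vanishes on $X$ but $\ell_p$ does not, say that $p$ has type $1$ and put $g_p=\Re\ell_p|_X$. Discard the remaining indices. Let $\A_X$ be the arrangement defined by the forms $g_p$.

\begin{prop}\label{fiber}
Let $X\in\Laug$.
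\begin{enumerate}
\item The rule $\sigma(z)\mapsto(\sgn\,g_p(z))_p$, for $z\in X$, defines a homomorphism $\phi$ of $\Fib(X)$ onto $F_{\A_X}$. We have $\phi^{-1}(C_{\A_X})=\Omega_X$, and $\phi$ is injective on this set.
\item $L_{\A_X}\subseteq\Laug$. For $Y\in L_{\A_X}$ we have $\spa(Z)\subseteq Y$ if and only if $\spa(\phi(Z))\subseteq Y$.
\item For $Y\le X$ in $\Laug$, the number $\mu_{\Laug}(Y,X)$ equals $\mu_{L_{\A_X}}(Y,X)$ if $Y\in L_{\A_X}$, and is zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
On $\Fib(X)$ the level of entry $p$ is at most the type of $p$, and the discarded entries are zero. The map $\phi$ keeps the entries whose level equals the type, renaming $i,j$ as $+,-$, and replaces the others by $0$. So it is well defined, it respects composition in each coordinate, and it is injective on $\phi^{-1}(C_{\A_X})$.

Let $z\in X$. If $g_p(z)=0$, then $z$ lies in $\ker g_p$. This is $X\cap H_p^\R$ or $X\cap H_p$, a member of $\Laug$ smaller than $X$. If no $g_p(z)$ is zero, then every $H_p$ or $H_p^\R$ that contains $z$ contains $X$, so $\spa(\sigma(z))=X$. This proves (1). For $Z=\sigma(z)$, both conditions in (2) say that $z\in Y$.

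By what was just shown, a subspace $Y<X$ in $\Laug$ is covered by the hyperplanes of $\A_X$, and hence lies in one of them. Thus these hyperplanes are exactly the elements covered by $X$. By the crosscut theorem \cite[Corollary 3.9.4]{St}, in either lattice $\mu(Y,X)$ is the sum of $(-1)^{|S|}$ over the sets $S\subseteq\A_X$ with intersection $Y$. This gives (3).
\end{proof}

\section{Random walks}

We first prove the lower bound for semigroups, and then specialize it to each family of walks.

\subsection{Walks on semigroups}\label{semi}

Let $\Sigma$ be a finite semigroup with identity, acting on the left on a finite set $\Omega$. Let $x_1,x_2,\dots$ be independent samples from a probability distribution $w$ on $\Sigma$, and put $\xi_t=x_1\cdots x_t$. A step of the walk applies a sample from $w$ to the current state. Its transition matrix therefore satisfies $P_w^t(a,b)=\Prob(\xi_ta=b)$.

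Fix a stationary distribution $\pi$. Writing $\|\cdot\|$ for half the $\ell^1$-norm, let
$$d(t)=\max_{a\in\Omega}\|P_w^t(a,\cdot)-\pi\|,\qquad \tmix(\delta)=\min\{t:d(t)\le\delta\},$$
and $\tmix=\tmix(\frac14)$. We compare these with the quantities
$$\kappa_{ab}(t)=\Prob(\xi_ta\ne\xi_tb),\qquad\kappa(t)=\max_{a,b}\kappa_{ab}(t),\qquad\Theta=\max_{a,b}\sum_{t\ge0}\kappa_{ab}(t),$$
which measure how soon two walks making the same moves meet.

\begin{thm}\label{band}
Suppose that $x^2=x$ for all $x\in\Sigma$. Then
\begin{enumerate}
\item $\frac14\kappa(2t)\le d(t)\le\kappa(t)$ for all $t\ge0$;
\item if $\kappa(t)\to0$, then $\frac18\Theta\le\tmix\le4\Theta$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bound in (1) is the usual coupling inequality: $P^t_w(a,\cdot)$ is within $\kappa(t)$ of every $P^t_w(b,\cdot)$, and $\pi$ is an average of the latter.

For the lower bound put $Q=P_w^t$ and $\delta=d(t)$. Let $Q^+(u,v)$ and $Q^-(u,v)$ be the positive and negative parts of $Q(u,v)-\pi(v)$. Every row of $Q^+$ and of $Q^-$ has sum at most $\delta$. Let $x,y$ be independent copies of $\xi_t$, so that $yx$ is distributed as $\xi_{2t}$.

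Fix $a,b,v\in\Omega$. Since $yx$ is idempotent, each of the events $\{yxa=v\}$ and $\{yxb=v\}$ is contained in $\{yxv=v\}$. Conditioning on $x$, inclusion-exclusion gives
\begin{align*}
\Prob(yxa=yxb=v\mid x)&\ge Q(xa,v)+Q(xb,v)-Q(xv,v)\\
&\ge\pi(v)-Q^-(xa,v)-Q^-(xb,v)-Q^+(xv,v).
\end{align*}
The left side is nonnegative. So the inequality remains true when $Q^+(xv,v)$ is replaced by $R(xv,v)$, where
$$R(u,v)=\min\{\pi(v),\,Q^+(u,v)\}.$$
Sum over $v$ and average over $x$. Since $\Prob(xv=u)=Q(v,u)$, we get
$$\kappa_{ab}(2t)\le2\delta+\sum_{u,v}Q(v,u)R(u,v).$$
Now $Q(v,u)\le\pi(u)+Q^+(v,u)$, so the last sum is at most
$$\sum_{u}\pi(u)\sum_vQ^+(u,v)+\sum_v\pi(v)\sum_uQ^+(v,u)\le2\delta.$$
This proves (1).

Two walks that have met stay together. Hence $\kappa_{ab}$ is nonincreasing and $\kappa(s+t)\le\kappa(s)\kappa(t)$. The first fact gives $d(t)\le\kappa(t)\le\Theta/(t+1)$, and so $\tmix\le\lfloor4\Theta\rfloor$.

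Let $m=\tmix$. We may assume that $|\Omega|\ge2$, so that $m\ge1$. If $\Pi$ is the matrix with all rows equal to $\pi$, then $P_w^{2m}-\Pi=(P_w^m-\Pi)^2$, whence $d(2m)\le2d(m)^2\le\frac18$. By (1), $\kappa(4m)\le\frac12$. Therefore
$$\Theta\le\sum_{t\ge0}\kappa(t)\le4m\sum_{q\ge0}2^{-q}=8m.\qedhere$$
\end{proof}

From now on let $\Sigma$ be a {\em left-regular band} (LRB), meaning that also $xyx=xy$. By Brown \cite{Br} there is a lattice $\Lambda$ and a surjection $\supp:\Sigma\to\Lambda$ such that
$$\supp(xy)=\supp(x)\vee\supp(y),\qquad \supp(x)\le\supp(y)\iff yx=y.$$
The walk takes place on $\Omega=\supp^{-1}(\ho)$, and every eigenvalue of $P_w$ is one of the numbers
$$\ep_Y=\sum_{\supp(x)\le Y}w_x,\qquad Y\in\Lambda.$$

These numbers determine $\kappa$. Indeed, if $xa=xb$ and $\supp(x)\le\supp(y)$, then $ya=yxa=yxb=yb$. So there is an order ideal $U_{ab}\subseteq\Lambda$, independent of $w$, such that $xa\ne xb$ exactly when $\supp(x)\in U_{ab}$. Since $\Prob(\supp(\xi_t)\le Y)=\ep_Y^t$, with $0^0=1$, M\"obius inversion gives
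\begin{equation}\label{kappa}
\kappa_{ab}(t)=\sum_{Z\in U_{ab}}\ \sum_{Y\le Z}\mu(Y,Z)\,\ep_Y^{\,t}.
\end{equation}

One consequence is that enlarging the supports of the moves cannot slow a walk down by much.

\begin{cor}\label{compare}
Suppose that samples $x$ from $w$ and $x'$ from $w'$ can be coupled so that $\supp(x)\le\supp(x')$. This holds, for instance, if $w$ and $w'$ have the same $\ep_Y$ for all $Y$. Then $d_{w'}(2t)\le4\,d_w(t)$.
\end{cor}

\begin{proof}
Each $U_{ab}$ is an order ideal, so $d_{w'}(2t)\le\kappa_{w'}(2t)\le\kappa_w(2t)\le4d_w(t)$.
\end{proof}

Let $T=\min\{t:\xi_t\in\Omega\}$. The same inversion gives the known formula
\begin{equation}\label{Delta}
\Delta(t):=\Prob(T>t)=-\sum_{Y<\ho}\mu(Y,\ho)\,\ep_Y^{\,t}.
\end{equation}
Call $w$ {\em separating} if $\ep_Y<1$ for all $Y<\ho$. In that case
\begin{equation}\label{ET}
\E T=-\sum_{Y<\ho}\frac{\mu(Y,\ho)}{1-\ep_Y}.
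\end{equation}
Call $a,b\in\Omega$ {\em opposite} if $xa\ne xb$ for all $x\in\Sigma\setminus\Omega$.

\begin{cor}\label{opp}
If $\Sigma$ has an opposite pair, then $\frac14\Delta(2t)\le d(t)\le\Delta(t)$ for all $w$ and $t$. If moreover $w$ is separating, then $\frac18\E T\le\tmix\le4\,\E T$.
\end{cor}

\begin{proof}
An element $x\in\Omega$ sends every state to $x$. So $\kappa_{ab}\le\Delta$ for all pairs, with equality for an opposite pair. Thus $\kappa=\Delta$ and $\Theta=\E T$.
\end{proof}

\begin{rem}
Some hypothesis is needed here. Let $x_p$ be the map of $\{0,1,\dots,n\}$ that sends $p$ to $0$ and fixes all other points. The maps $x_1,\dots,x_n$, the identity and the constant maps generate an LRB. If $w$ is uniform on the $x_p$, then $d(t)=(1-1/n)^t$, whereas $\E T\sim n\log n$.
\end{rem}

\subsection{Walks on $\R$-arrangements}

For a real arrangement, $F_\A$ is an LRB with $\Lambda=L_\A$, $\supp=\spa$ and $\Omega=C_\A$. The following is known.

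\begin{thm}[\cite{BHR,BD}]\label{known}
The matrix $P_w$ is diagonalizable, and each $Y\in L_\A$ contributes the eigenvalue $\ep_Y$ with multiplicity
$$|\mu(Y,V)|=(-1)^{\dim V-\dim Y}\mu(Y,V)>0.$$
The stationary distribution is unique if and only if $\ep_H<1$ for all $H\in\A$, that is, if and only if $w$ is separating.
\end{thm}

To this we can now add the rate of convergence.

\begin{thm}\label{real}
For walks on the regions of real arrangements, with separating weights, the following hold.
\begin{enumerate}
\item $\frac14\Delta(2t)\le d(t)\le\Delta(t)$ for all $t\ge0$.
\item $\frac18\E T\le\tmix\le4\,\E T$.
\item Suppose that along a sequence of such walks $T/\tau\to1$ in probability, for some numbers $\tau\to\infty$. Then for each fixed $\delta\in(0,\frac12)$,
$$(\tfrac12-o(1))\,\tau\le\tmix(\delta)\le(1+o(1))\,\tau.$$
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{sep}, any region $a$ is opposite to $-a$. So (1) and (2) follow from Corollary \ref{opp}. For $\delta<\frac14$, part (3) is immediate from (1). The full range, which includes the customary value $\frac14$, is treated in Section \ref{many}.
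\end{proof}

\begin{ex}
Take the $n$ coordinate hyperplanes of $\R^n$, and at each step overwrite one uniformly chosen coordinate. If the new sign is always $+$, then $d(t)=\Delta(t)$ and $\tmix\sim n\log n$. If the new sign is chosen by a fair coin, then $\tmix\sim\frac12n\log n$ \cite[Chapter 18]{LP}. The two walks have the same eigenvalues $\ep_Y$. So no estimate in terms of the eigenvalues can locate the mixing time more closely than within a factor $2$.
\end{ex}

\begin{rem}
We do not know whether part (3) holds for $\delta\ge\frac12$. Nor do we know the best constant that can replace $\frac14$ in part (1). It is at most $\frac12$: for a single hyperplane with $w_0=p$ and $w_+=w_-$, we have $d(1)=p/2$ and $\Delta(2)=p^2$.
\end{rem}

\subsection{Walks on $\C$-arrangements}

Let $\A$ be any complex arrangement, let $X\in\Laug$, and let $w$ be a probability distribution on $\Fib(X)$. The walk moves from $W\in\Omega_X$ to $Z\circ W$, where $Z$ is drawn from $w$. For $Y\in L_{\A_X}$ put
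$$\ep_Y=\sum_{\spa(Z)\subseteq Y}w_Z,\qquad m_Y=|\mu_{\Laug}(Y,X)|,\qquad c(Y)=\dim X-\dim Y.$$

\begin{thm}\label{complex}
The walk on $\Omega_X$ has the following properties. The sums run over $Y\in L_{\A_X}\setminus\{X\}$.
\begin{enumerate}
\item $P_w$ is diagonalizable. Each $Y\in L_{\A_X}$ contributes the eigenvalue $\ep_Y$ with multiplicity $m_Y>0$, and there are no other eigenvalues.
\item The stationary distribution is unique if and only if $\ep_H<1$ for all $H\in\A_X$. Assume this in what follows.
\item For all $t\ge0$,
$$\tfrac14\Delta(2t)\le d(t)\le\Delta(t),\qquad\text{where}\quad\Delta(t)=\sum_Y(-1)^{c(Y)-1}m_Y\,\ep_Y^{\,t}.$$
\item We have
$$\tfrac18\Theta\le\tmix\le4\Theta,\qquad\text{where}\quad\Theta=\sum_Y(-1)^{c(Y)-1}\frac{m_Y}{1-\ep_Y}.$$
\item Part (3) of Theorem \ref{real} holds for sequences of these walks.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{fiber}(1), $\phi$ identifies the walk with the walk on $C_{\A_X}$ driven by the image of $w$, and it preserves the time $T$. By parts (2) and (3) of that proposition, the numbers $\ep_Y$ and $\mu(Y,X)$ are the same for the two walks. Now apply Theorems \ref{known} and \ref{real}, together with \eqref{Delta} and \eqref{ET}.
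\end{proof}

The spectrum in (1) was found by Bj\"orner \cite[Section 4.3]{Bj} for $X=\C^r$ and for a family of fibers of complexified real arrangements. For other fibers it can also be derived from \cite{Br} and the cell counts in \cite{MSS}. What is new here is the lower bound in each of (3), (4) and (5).

\subsection{Walks on libraries}

Divide the books $1,\dots,n$ among shelves $B_1,\dots,B_k$. Let $\A$ be the complex braid arrangement, given by the forms $z_p-z_q$, and let $X$ be the space on which $\Im z_p$ is constant along each shelf. Then $\A_X$ compares real parts for books on the same shelf, and imaginary parts for books on different shelves. Its regions are the states of the library.

Borrowing the set $E$, which happens with probability $w_E$, acts as the sign vector of the following point $z$. We put $\Re z_p=-1$ if $p\in E$, and $\Im z_p=-1$ if the shelf of $p$ meets $E$; all other real and imaginary parts are zero. This is the library walk of \cite[Section 4.4]{Bj}.

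Say that $E$ {\em splits} two books if it contains exactly one of them, and two shelves if it meets exactly one of them. Then $T$ is the first time by which every pair of shelves, and every pair of books sharing a shelf, has been split.

Since $\A_X$ is a product of $k+1$ braid arrangements, $L_{\A_X}$ consists of pairs $(\alpha,\beta)$. Here $\alpha$ is a partition of the set of shelves, and $\beta$ is a partition of the books refining the shelves. The eigenvalue $\ep_{(\alpha,\beta)}$ is the probability that $E$ splits no pair lying in a block of $\alpha$ or of $\beta$. Thus \eqref{main} holds for every library walk, with
$$\Delta(t)=1-\sum_{(\alpha,\beta)}\ep_{(\alpha,\beta)}^{\,t}\prod_{B}(-1)^{|B|-1}(|B|-1)!,$$
where $B$ runs over the blocks of both partitions.

When books are borrowed one at a time the alternating sum can be avoided. The next result extends Jonasson's theorem \cite[Theorem 3.1]{Jo}, up to the values of the constants, to any number of shelves.

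Let book $p$ be borrowed with probability $w_p>0$, and let the weight of a shelf be the total weight of its books. List the weights of all books, omitting a lightest book from each shelf. Add to the list the weights of all shelves, omitting a lightest shelf. This gives $n-1$ numbers $v_1\le\dots\le v_{n-1}$.

\begin{cor}
Let $n\ge2$ and $L=\max_j\frac{\log(j+1)}{v_j}$. Then
$$L/32\le\tmix\le\lceil3L\rceil.$$
\end{cor}

\begin{proof}
Once every listed book and every listed shelf has been used, all pairs are split. So for $t\ge3L$ we have $\Delta(t)\le\sum_je^{-v_jt}\le\sum_{j\ge1}(j+1)^{-3}<\frac14$.

For the lower bound fix $j$. At least $j/2$ of $v_1,\dots,v_j$ are of one kind, book weights or shelf weights, and we consider only these. By a {\em group} we mean the books of one shelf in the first case, and the set of all shelves in the second. A group supplying $r\ge1$ of our numbers has $r+1$ members of weight at most $v_j$, counting the omitted one. These members contain at least $r/2$ disjoint pairs.

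We obtain $m\ge j/4$ disjoint sets of books, each of weight at most $2v_j$, and each of them must be used by time $T$. While $q$ of the sets are unused, a step uses a new one with probability at most $2qv_j$. Hence
$$\E T\ge\frac1{2v_j}\sum_{q=1}^m\frac1q\ge\frac{\log(4m+1)}{4v_j}\ge\frac{\log(j+1)}{4v_j}.$$
So $\Theta=\E T\ge L/4$, and Theorem \ref{complex}(4) completes the proof.
\end{proof}

The simplest libraries already fill the whole range that \eqref{main} allows.

\begin{thm}\label{uniform}
Take $k\ge1$ shelves with $b$ books each, put $n=kb$, and let each reader borrow one uniformly chosen book. Put
$$s_0=\log b+\tfrac14\log k,\qquad s_1=\log b+\tfrac12\log k.$$
Let $b\to\infty$, with $k$ depending on $b$ in any way. Then $T/(ns_1)\to1$ in probability, and $\tmix(\delta)/(ns_0)\to1$ for every $\delta\in(0,1)$.
\end{thm}

The proof is in Section \ref{unif}. The ratio $s_0/s_1$ can be made to tend to any number in $[\frac12,1]$. Taking $\log k/\log b\to\infty$ shows that no bound $d(t)\ge c\,\Delta(\lceil\theta t\rceil)$ with $c>0$ and $\theta<2$ holds for all libraries. Taking $k=1$ rules out $d(t)\le C\Delta(\lfloor\theta t\rfloor)$ with $\theta>1$.

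\subsection{Walks on greedoids}

The feasible words of an interval greedoid are composed as follows: $x\circ y$ arises by reading $y$ from left to right and appending to $x$ each letter that keeps the word feasible. Bj\"orner \cite[Section 4.5]{Bj} proved that this gives an LRB whose support lattice is the lattice of flats. So Theorem \ref{band} and \eqref{kappa} express the mixing time of every such walk with separating weights, up to universal constants, in terms of the numbers $\ep_Y$.

For a matroid the feasible words are the ordered independent sets, and the walk is Brown's walk on ordered bases \cite{Br}. In this case the simpler formulas apply.

\begin{thm}
For the walk on the ordered bases of a matroid without coloops, \eqref{main} holds, with $\Delta$ given by \eqref{Delta} for the lattice of flats. If $w$ is separating, then $\frac18\E T\le\tmix\le4\,\E T$.
\end{thm}

\begin{proof}
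Order the ground set $E$ linearly. Let $a$ be the ordered basis found by scanning $E$ upwards and keeping each element not spanned by its predecessors. Let $b$ be found in the same way by scanning downwards.

Let $x$ be a feasible word spanning a flat $Y\ne E$. The least element of $E\setminus Y$ is not spanned by its predecessors, since they lie in $Y$. So it is the first letter of $a$ outside $Y$, and it comes directly after $x$ in $x\circ a$. Similarly, the greatest element of $E\setminus Y$ comes directly after $x$ in $x\circ b$. As there are no coloops, $|E\setminus Y|\ge2$. Hence $a$ and $b$ are opposite, and Corollary \ref{opp} applies.
\end{proof}

\section{Appendix}

It remains to prove Theorem \ref{real}(3) and Theorem \ref{uniform}.

\subsection{Many starting points}\label{many}

We need a variant of Theorem \ref{band} that carries information up to $d(t)=\frac12$.

\begin{lem}\label{collide}
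In the setting of Theorem \ref{band}, let $a$ and $b$ be drawn from any distribution $\rho$ on $\Omega$, independently of each other and of the moves. Then
$$\Prob(\xi_{2t}a=\xi_{2t}b)\ge(1-2d(t))^3.$$
\end{lem}

\begin{proof}
Let $x,y,Q,\delta$ be as in the proof of Theorem \ref{band}. For $u,v\in\Omega$ consider the random variable
$$p_{uv}=\mathbf 1\{xv=u\}\cdot\rho\{c\in\Omega:yxc=v\},$$
and put $\alpha(u,v)=\E p_{uv}$ and $\beta(u,v)=\E p_{uv}^2$. The probability to be estimated is $\sum\beta(u,v)$.

By idempotence, $p_{uv}>0$ forces $xv=u$ and $yu=v$. This event has probability $Q(v,u)Q(u,v)$, so Cauchy--Schwarz gives $\alpha(u,v)^2\le\beta(u,v)Q(u,v)Q(v,u)$. With $m(u,v)=\min\{\alpha(u,v),\pi(u)\pi(v)\}$ it follows that
$$m(u,v)^3\le\beta(u,v)\cdot\pi(u)Q(u,v)\cdot\pi(v)Q(v,u).$$
The last two factors each sum to $1$. By H\"older's inequality, $(\sum m)^3\le\sum\beta$.

Now $\alpha$ is the law of $(xv,v)$ for $v=y(xa)$. Given $x$ and $a$, the law of $v$ is within $\delta$ of $\pi$. So $\alpha$ is within $\delta$ of the distribution $\pi(v)Q(v,u)$, which in turn is within $\delta$ of $\pi(u)\pi(v)$. Thus $\sum m\ge1-2\delta$.
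\end{proof}

\begin{proof}[Proof of Theorem \ref{real}(3)]
The upper bound follows from $d\le\Delta$. For the lower bound fix $\gamma,\eta\in(0,\frac12)$ and put $t=\lfloor(1-2\gamma)\tau/2\rfloor$. Let $N$ be Poisson with mean $(1-\gamma)\tau$, independent of the moves. Then $\Prob(N<2t)\to0$.

A face {\em clears} a hyperplane if it does not lie in it. For $I\subseteq\A$, let $p(I)$ be the probability that every hyperplane in $I$ is cleared by one of $x_1,\dots,x_N$. We use three facts.
\begin{enumerate}
\item[(a)] $p(\A)=\Prob(T\le N)\to0$.
\item[(b)] $p(I\cup J)\ge p(I)p(J)$. Indeed, different faces occur among $x_1,\dots,x_N$ independently, and by Harris' inequality \cite{Ha} increasing events in a product space are nonnegatively correlated.
\item[(c)] Eventually $p(\{H\})\ge\frac12$ for all $H\in\A$. Indeed, $\ep_H^{\lceil2\tau\rceil}\le\Delta(\lceil2\tau\rceil)\to0$ shows that $\tau(1-\ep_H)\to\infty$ uniformly in $H$, while $p(\{H\})=1-e^{-(1-\gamma)\tau(1-\ep_H)}$.
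\end{enumerate}

Choose an affine line that crosses the distinct hyperplanes of $\A$ at distinct points, and list them in the order of crossing. Cut the list into consecutive blocks, closing a block $I$ as soon as $p(I)<\eta$. By (b) and (c), each closed block has $p(I)\ge\eta/2$. The remainder has $p\ge\eta$. If there are $M$ closed blocks, then (b) gives $p(\A)\ge(\eta/2)^{M+1}$. So $M\to\infty$ by (a).

Let $c_0$ be the first region on the line, and $c_q$ the region entered at the end of block $q$. For $q<q'$, the regions $c_q$ and $c_{q'}$ are separated by every hyperplane of block $q'$. By \eqref{sep},
$$\Prob(\xi_{2t}c_q=\xi_{2t}c_{q'})\le\eta+\Prob(N<2t).$$
Lemma \ref{collide}, with $\rho$ uniform on $c_0,\dots,c_M$, now yields
$$(1-2d(t))^3\le\frac1{M+1}+\eta+\Prob(N<2t)=\eta+o(1).$$
Since $\eta$ is arbitrary, $\liminf d(t)\ge\frac12$. So eventually $\tmix(\delta)>t$, and we let $\gamma\to0$.
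\end{proof}

\subsection{The uniform library}\label{unif}

The proof below uses the description of the one-shelf walk as a mixture, due to Diaconis, Fill and Pitman \cite{DFP}, and a second-moment computation of the kind used by Miller and Peres \cite{MP}.

\begin{proof}[Proof of Theorem \ref{uniform}]
By symmetry $\pi$ is uniform and the initial state does not matter. Passing to subsequences, we may assume that $k$ is bounded or that $k\to\infty$. Fix $\gamma\in(0,\frac12)$.

Let $u_q$ be the number of books on shelf $q$ not yet borrowed, and $M$ the number of shelves with $u_q\ge2$. Both are nonincreasing in time, and $T$ is the first time at which $M=0$. Let $\nu_j$ be the uniform distribution on the orders of a shelf whose last $j$ books are in their initial relative order. Given $u_1,\dots,u_k$, the tuple of lists of borrowed books, each in order of recency, is uniformly distributed. Hence the orders on the shelves are conditionally independent, with laws $\nu_{u_1},\dots,\nu_{u_k}$.

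After a Poisson number of steps with mean $ns$, the books are unborrowed independently with probability $e^{-s}$. Then $M$ has the law $\mathrm{Bin}(k,p(s))$, where $p(s)=\Prob(\mathrm{Bin}(b,e^{-s})\ge2)$. For an absolute constant $c>0$,
\begin{equation}\label{ps}
c\min\{1,b^2e^{-2s}\}\le p(s)\le b^2e^{-2s}.
\end{equation}
By monotonicity and the concentration of the Poisson law, we may pass between Poisson and fixed times at the cost of a factor $1+o(1)$.

\smallskip
{\em The time $T$.} At $s=(1+\gamma)s_1$ we have $kp(s)\le e^{-2\gamma s_1}\to0$. Now take $s=(1-\gamma)s_1$. If $k$ is bounded, then $be^{-s}\to\infty$ and $p(s)\to1$. If $k\to\infty$, then $kp(s)\ge c\min\{k,e^{2\gamma s_1}\}\to\infty$. In both cases $\Prob(M=0)\to0$. So $T/(ns_1)\to1$ in probability.

\smallskip
{\em The lower bound.} Let $t=\lfloor(1-2\gamma)ns_0\rfloor$ and $s=(1-\gamma)s_0$. If $k$ is bounded, then $be^{-s}\to\infty$, so at time $t$ we have $u_1\to\infty$ in probability. For each fixed $j$, the last $j$ books of shelf $1$ are then in their initial order with probability tending to $1$. Under $\pi$ this has probability $1/j!$. So $d(t)\to1$.

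If $k\to\infty$, then \eqref{ps} gives $\sqrt k\,p(s)\ge c\min\{\sqrt k,e^{2\gamma s_0}\}\to\infty$. So at time $t$ we have $M/\sqrt k\to\infty$ in probability. Count the shelves whose last two books are in their initial order. Given $M$, this count has the law $M+\mathrm{Bin}(k-M,\frac12)$, with mean $(k+M)/2$ and variance at most $k/4$. Under $\pi$ it has the law $\mathrm{Bin}(k,\frac12)$. By Chebyshev's inequality, again $d(t)\to1$.

\smallskip
{\em The upper bound.} Consider first one shelf after $N$ visits, and let $\chi(N)$ be the $\chi^2$-divergence of its order from the uniform distribution. The density of $\nu_j$ equals $j!$ on its support, and these supports are nested. So the densities of $\nu_j$ and $\nu_{j'}$ have inner product $\min(j,j')!$. With $u,u'$ independent copies of the number of unborrowed books,
\begin{equation}\label{chi}
\chi(N)=\E[\min(u,u')!]-1\le\sum_{j=2}^bj!\,\Prob(u\ge j)^2\le\sum_{j=2}^b\frac{b^{2j}}{j!}\Bigl(1-\frac jb\Bigr)^{2N}.
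\end{equation}

Let $t=\lceil(1+\gamma)ns_0\rceil$ and condition on the sequence of shelves visited. This fixes the order of the shelves, and makes the orders on the shelves independent. The order of the shelves is itself a uniform Tsetlin library, which is within $ke^{-t/k}$ of uniform by the coupling bound. For the orders on the shelves we use Pinsker's inequality, the additivity of relative entropy, and the fact that relative entropy is at most the $\chi^2$-divergence. With $N$ distributed as $\mathrm{Bin}(t,1/k)$, this gives
$$d(t)\le ke^{-t/k}+\bigl(\tfrac12\,k\,\E\chi(N)\bigr)^{1/2}.$$
The first term tends to $0$, since $t/k\ge bs_0$ and $\log k\le4s_0$.

For the second term put $a_j=j(2-j/b)$ and $r=\frac14\log k+\gamma s_0$, so that $t/n\ge\log b+r$. We may assume that $b\ge4$ and $\gamma s_0\ge2$. We have
$$\E(1-j/b)^{2N}=(1-a_j/n)^t\le b^{-a_j}e^{-ra_j}.$$
For $2\le j\le b$ we have $b^{j/b}\le j$, and therefore $b^{2j-a_j}\le j^j\le e^jj!$. Also $a_j\ge j$ and $a_j\ge a_2=4-4/b$. So \eqref{chi} gives
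$$\E\chi(N)\le\sum_{j=2}^be^{j-ra_j}\le e^{-(r-2)a_2}\sum_{j\ge2}e^{-j}\le e^{-(r-2)a_2}.$$
Finally,
$$\log k-(r-2)a_2=\frac{\log k}b-(\gamma s_0-2)a_2\le\frac{4s_0}b-3(\gamma s_0-2)\longrightarrow-\infty.$$
Hence $k\,\E\chi(N)\to0$, and $d(t)\to0$.
\end{proof}

\end{document}
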